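\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\setenumerate{wide,label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title{Order-preserving Freiman models with polynomial bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a finite set $A \subset \RR$ with $\abs{A+A} \leq K\abs{A}$ can be partitioned into $K^{O(1)}$ parts, each of which has an order-preserving Freiman isomorphism onto a subset of $\{0,1,\dots,\abs{A}-1\}$. This gives polynomial bounds in the condensing lemma of Amirkhanyan, Bush and Croot. For maps that also preserve the order of sums, considered by Fischer, we show that $K^{O(\log\log 2K)}$ parts suffice, and that the polynomial Freiman--Ruzsa conjecture implies a polynomial bound.
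\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

Many questions about sets with small sumsets are solved by first replacing the set with a dense one that satisfies the same additive relations. Ruzsa's modelling lemma (see \cite{Ruzsa} and \cite[Sec.\ 5.3]{TaoVu}) does this efficiently: if $A \subset \ZZ$ and $\abs{A+A} \leq K\abs{A}$, then a subset of $A$ of size at least $K^{-O(1)}\abs{A}$ is Freiman isomorphic to a subset of $\{0,1,\dots,\abs{A}-1\}$. The isomorphism comes from a random dilation modulo a prime, so it retains no information about the order of the elements. An ordered version was proved by Amirkhanyan, Bush and Croot \cite{ABC}, who called it the \emph{condensing lemma}.

\begin{theorem}[Amirkhanyan--Bush--Croot]\label{thm:ABC}
For each $K$ there exist $c,C>0$ with the following property. Each finite set $A \subset \ZZ$ with $\abs{A+A} \leq K\abs{A}$ has a subset $B$ with $\abs{B} \geq c\abs{A}$ which admits a strictly increasing Freiman $2$-isomorphism onto a set of integers in $[-C\abs{B},C\abs{B}]$.
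\end{theorem}

Here, a map $\varphi \colon B \to \ZZ$ is a \emph{Freiman $s$-isomorphism} onto its image if for all $a_1,\dots,a_s,b_1,\dots,b_s \in B$ the two numbers
\begin{equation}\label{eq:two}
\sum_{i=1}^s a_i - \sum_{i=1}^s b_i \qquad\text{and}\qquad \sum_{i=1}^s \varphi(a_i) - \sum_{i=1}^s \varphi(b_i)
\end{equation}
are either both zero or both non-zero. We say that $\varphi$ \emph{preserves the order of $s$-fold sums} if they always have the same sign in $\{-1,0,1\}$. A map with the latter property is in particular a strictly increasing Freiman $s$-isomorphism.

The proof of Theorem \ref{thm:ABC} places $A$ in a generalised arithmetic progression and then shortens the steps of the progression by means of Siegel's lemma. It gives constants which depend exponentially on $K$. Fischer \cite[Thm.\ 1.11]{Fischer}, in work on shortest path problems, used the results of Sanders \cite{Sanders} to obtain quasi-polynomial bounds, for maps that also respect inequalities between pairwise sums. He put forward the hypothesis that polynomial bounds are possible \cite[Hyp.\ 1.12]{Fischer}.

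There are two obstacles to reaching polynomial bounds in this way, even in Theorem \ref{thm:ABC}. Firstly, the polynomial Freiman--Ruzsa conjecture is open over $\ZZ$. The best available result, due to Raghavan \cite{Raghavan}, produces progressions of rank $d = O(\log K \log\log 2K)$. Secondly, the use of Siegel's lemma costs a factor of about $d!$. With Raghavan's value of $d$ this factor is $K^{\Theta((\log\log 2K)^2)}$, and it would remain superpolynomial with the conjectured value $d = O(\log K)$.

Our main result is that the condensing lemma nevertheless holds with polynomial bounds. Throughout, implicit constants are absolute unless a subscript indicates otherwise, and logarithms are to base $2$.

\begin{theorem}\label{thm:main}
Let $K \geq 2$, let $s \geq 2$ be an integer, and let $A \subset \RR$ be a finite non-empty set with $\abs{A+A} \leq K\abs{A}$. Then there exist a map $\varphi \colon A \to \{0,1,\dots,\abs{A}-1\}$ and a partition of $A$ into at most $K^{O(s)}$ parts such that for each part $B$:
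\begin{enumerate}
\item\label{it:main:A} the restriction of $\varphi$ to $B$ is a strictly increasing Freiman $s$-isomorphism onto its image;
\item\label{it:main:B} the $s$-fold sumset of $B$ can be partitioned into at most $K^{O(s)}$ sets, on each of which the induced map $b_1+\dots+b_s \mapsto \varphi(b_1)+\dots+\varphi(b_s)$ is strictly increasing.
\end{enumerate}
\end{theorem}

In particular, one can take $c = K^{-O(1)}$ and $C = K^{O(1)}$ in Theorem \ref{thm:ABC}. For fixed $s$, the number of parts is optimal up to the value of the exponent (Remark \ref{rem:lower}). When $A$ consists of non-negative integers, the map $\varphi$ simply deletes $O(\log K)$ blocks of consecutive binary digits. To find the blocks, we distribute the doubling of $A$ among $O(\log K)$ ranges of scales so that each range receives a bounded amount. The Freiman--Ruzsa theorem is then needed only for bounded doubling, where its quantitative form is irrelevant. As an application, we obtain polynomial bounds in the theorem on indexed energy from \cite{ABC} (Corollary \ref{cor:indexed}).

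The study of sumsets through entropy at many scales was developed by Hochman \cite{Hochman}; see also \cite{Shmerkin}. The closest precedent for our use of it is the work of Tyrrell \cite{Tyrrell}, who applies Theorems \ref{thm:FR} and \ref{thm:GMT} below to the local pieces of an Ahlfors--David regular set. Our inverse theorem, Proposition \ref{prop:profile}, needs no regularity assumption, and its error term is linear in $\log K$ and independent of the number of scales.

Fischer's hypothesis asks, in effect, for a single set in place of the $K^{O(s)}$ sets in Theorem \ref{thm:main}\ref{it:main:B}. We do not prove this unconditionally. However, we remove the second of the two obstacles above, with the following outcome.

\begin{theorem}\label{thm:sums}
Let $K$, $s$ and $A$ be as in Theorem \ref{thm:main}. Then $A$ can be partitioned into at most $K^{O(\log s \cdot \log\log 2K)}$ parts, each of which admits a map to $\{0,1,\dots,\abs{A}-1\}$ that preserves the order of $s$-fold sums. If the polynomial Freiman--Ruzsa conjecture holds in $\ZZ$, then $K^{O(\log s)}$ parts suffice.
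\end{theorem}

We are concerned only with the existence of these maps, and not with the cost of computing them. The proof of Theorem \ref{thm:sums} and the precise form of the conjecture can be found in Section \ref{sec:Sums}.

\section{Additive combinatorics}\label{sec:Additive}

\subsection{Basic definitions}
For a subset $A$ of an abelian group, we write $kA$ for the sumset of $k$ copies of $A$, with $0A = \{0\}$. The dilate of a set $C$ by a scalar $\lambda$ is denoted by $\lambda \cdot C$. A \emph{generalised arithmetic progression} (GAP) of rank $r$ in $\ZZ$ is a set
\begin{equation}\label{eq:gap}
P = \{ b + \langle v,x\rangle : x \in \ZZ^r,\ 0 \leq x_i < N_i \text{ for all } i\},
\end{equation}
where $b \in \ZZ$, $v \in \ZZ^r$ and $N_1,\dots,N_r$ are positive integers. It is \emph{proper} if $\abs{P} = N_1 \cdots N_r$. For $x \in \ZZ$ and $t \in \NN_0$ we put
\[
[x]_t = \lfloor x/2^t \rfloor.
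\]
Thus $[x]_t$ is obtained by erasing the last $t$ binary digits of $x$, and $[[x]_t]_u = [x]_{t+u}$.

\subsection{Classical results}
We need the Pl\"unnecke--Ruzsa inequality and the qualitative Freiman--Ruzsa theorem; see \cite[Chpt.\ 5 and 6]{TaoVu}.

\begin{theorem}\label{thm:PR}
If $A$ is a finite subset of an abelian group and $\abs{A+A} \leq K\abs{A}$, then $\abs{kA-lA} \leq K^{k+l}\abs{A}$ for all $k,l \geq 0$ with $k+l \geq 1$.
\end{theorem}

\begin{theorem}\label{thm:FR}
Each finite non-empty set $S \subset \ZZ$ with $\abs{S-S} \leq K\abs{S}$ is contained in a proper GAP of rank $O_K(1)$ and cardinality $O_K(\abs{S})$.
\end{theorem}

\subsection{Entropic variants}
All random variables whose entropy we consider take finitely many values. We write $\HH(X)$ for the Shannon entropy of $X$, and $U_S$ for a random variable distributed uniformly on $S$. The \emph{entropic Ruzsa distance} between integer-valued random variables is
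\[
\dd[X;Y] = \HH(X'-Y') - \tfrac12 \HH(X) - \tfrac12 \HH(Y),
\]
where $X',Y'$ are independent copies of $X,Y$. It is symmetric, and it satisfies
\begin{equation}\label{eq:ruzsa}
\abs{\HH(X)-\HH(Y)} \leq 2\dd[X;Y], \qquad \dd[X;Z] \leq \dd[X;Y]+\dd[Y;Z];
\end{equation}
see \cite{Tao,GMT}. The conditional distance is the average
\[
\dd[X|Z;Y|W] = \sum_{z,w} \PP(Z=z)\PP(W=w)\, \dd[(X|Z=z);(Y|W=w)].
\]
The next result is a special case of \cite[Prop.\ 1.2]{GMT}.

\begin{theorem}[Green--Manners--Tao]\label{thm:GMT}
Let $X$ be an integer-valued random variable with $\dd[X;X] \leq k$, where $k \geq 1$. Then there exists a finite non-empty set $S \subset \ZZ$ with $\dd[X;U_S] = O(k)$ and $\abs{S-S} \leq 2^{O(k)}\abs{S}$.
\end{theorem}

The map $x \mapsto [x]_t$ is a homomorphism up to a carry. Accordingly, the fibring inequality for homomorphisms from \cite{GMT} holds for it with the loss of one bit.

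\begin{lemma}\label{lem:fibring}
For all integer-valued random variables $X,Y$ and all $t \in \NN_0$,
\[
\dd[X;Y] \geq \dd\big[[X]_t;[Y]_t\big] + \dd\big[X|[X]_t;Y|[Y]_t\big] - 1.
\]
\end{lemma}
\begin{proof}
Take $X$ and $Y$ independent, and put $D = [X]_t-[Y]_t$. Since $\abs{X-Y-2^tD} < 2^t$, each value of $X-Y$ is compatible with at most two values of $D$. Hence
\[
\HH(X-Y)+1 \geq \HH(X-Y,D) = \HH(D)+\HH(X-Y|D) \geq \HH(D) + \HH\big(X-Y|[X]_t,[Y]_t\big).
\]
Now subtract $\frac12\HH(X) = \frac12\HH([X]_t)+\frac12\HH(X|[X]_t)$ and the corresponding expression for $Y$.
\end{proof}

\section{Lattices}\label{sec:Lattices}

\subsection{Basic definitions}
A \emph{lattice} is a discrete subgroup $\Lambda$ of a Euclidean space, and $\det \Lambda$ is its covolume in $\spn \Lambda$. By convention, $\det\{0\} = 1$ and a zero-dimensional space has volume $1$. Sublattices may have any rank. A sublattice $S \subset \Lambda$ is \emph{primitive} if $S = \Lambda \cap \spn S$. In that case we identify $\Lambda/S$ with the orthogonal projection of $\Lambda$ to $(\spn S)^\perp$. The sublattices of $\Lambda/S$ are the lattices $T/S$ with $S \subset T \subset \Lambda$, and $\det(T/S) = \det T/\det S$.

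By the classical inequalities of van der Corput and Blichfeldt (see \cite[Sec.\ 3.5]{TaoVu}), if $\Lambda \subset \RR^r$ is a lattice, $Q \subset \RR^r$ is a symmetric convex body and $Q \cap \Lambda$ spans $\RR^r$, then
\begin{equation}\label{eq:count}
\abs{Q \cap \Lambda} \asymp_r \vol(Q)/\det \Lambda.
\end{equation}

\subsection{Progressions at different scales}
The following lemma describes how the entropy of a GAP is distributed among the binary digits.

\begin{lemma}\label{lem:gap}
Let $P \subset \ZZ$ be a proper GAP of rank $r$. Then $\NN_0$ can be partitioned into at most $2r+2$ intervals $I$, for each of which there exists $\varepsilon \in \{0,1\}$ such that $\HH([U_P]_t)+\varepsilon t$ varies by $O_r(1)$ as $t$ ranges over $I$.
\end{lemma}
\begin{proof}
Write $P$ as in \eqref{eq:gap}, and put
\[
Q = \prod_{i=1}^r [-N_i,N_i], \qquad Q_t = \{x \in Q : \abs{\langle v,x\rangle} \leq 2^t\}, \qquad n_t = \abs{Q_t \cap \ZZ^r}.
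\]
Each value of $[U_P]_t$ has probability at most $n_t/\abs{P}$. In the other direction, for each value $c$ of $[U_P]_t$ choose a vector $x_c$ as in \eqref{eq:gap} with $[b+\langle v,x_c\rangle]_t = c$. The sets $x_c + (Q_t \cap \ZZ^r)$ lie in $\prod_i [-N_i,2N_i)$, which contains $3^r\abs{P}$ integer points, and no point belongs to more than three of them. So $[U_P]_t$ takes at most $3^{r+1}\abs{P}/n_t$ values. It follows that
\begin{equation}\label{eq:gap-entropy}
\HH([U_P]_t) = \log\abs{P} - \log n_t + O_r(1).
\end{equation}

The spaces $V_t = \spn(Q_t \cap \ZZ^r)$ increase with $t$, so $\NN_0$ splits into at most $r+1$ intervals on which $V_t$ is constant. Consider one of them, with $V_t = V$. If $V = \{0\}$ then $n_t = 1$ and we take $\varepsilon = 0$. Otherwise, let $\rho = \max_{x \in Q \cap V} \abs{\langle v,x \rangle}$. Then
\[
n_t \asymp_r \frac{\vol(Q_t \cap V)}{\det(\ZZ^r \cap V)} \asymp_r \frac{\vol(Q \cap V)}{\det(\ZZ^r \cap V)} \min(1,2^t/\rho),
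\]
where the minimum is $1$ if $\rho = 0$. The first estimate is \eqref{eq:count}. The second is clear with an ellipsoid in place of $Q \cap V$, and follows in general from John's theorem. By \eqref{eq:gap-entropy}, we can take $\varepsilon = 1$ on the part of the interval where $2^t \leq \rho$, and $\varepsilon = 0$ on the rest.
\end{proof}

\subsection{Dense sublattices}\label{ssec:dense}
The remainder of this section is needed only for Theorem \ref{thm:sums}. For a lattice $\Lambda$, let
\[
\eta(\Lambda) = \min\{\det S : S \text{ is a sublattice of } \Lambda\} \leq 1.
\]
The minimum is attained because the exterior powers of $\Lambda$ are discrete. We call a sublattice attaining it \emph{densest}; such a sublattice is necessarily primitive. The lattice $\Lambda$ is \emph{stable} if $\det \Lambda = \eta(\Lambda) = 1$.

Regev and Stephens-Davidowitz \cite[Sec.\ 6]{RS} proved the following bound assuming the slicing conjecture, which has since been established by Klartag and Lehec \cite{KL}.

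\begin{theorem}\label{thm:RS}
The covering radius of a stable lattice of rank $n$, within its span, is $O(\sqrt n)$.
\end{theorem}

We will repeatedly use the fact that, in any dimension, a ball of radius $R$ has volume at most $e^{\pi R^2}$. This follows from $\int e^{-\pi\norm{x}^2}\,dx = 1$.

\begin{lemma}\label{lem:cell}
Let $\Lambda$ be a lattice of rank $n \leq N$, where $N \geq 1$.
\begin{enumerate}
\item\label{it:cell:A} There exists an open symmetric convex subset $C(\Lambda)$ of $\spn\Lambda$ which has volume at least $\eta(\Lambda)$, consists of vectors of norm $O(\sqrt n)$, and contains no non-zero point of $\Lambda$.
\item\label{it:cell:B} There are at least $1/\eta(\Lambda)$ points of $\Lambda$ of norm at most $\sqrt N$, and at most $2^{O(N)}/\eta(\Lambda)$ points of $\Lambda$ of norm at most $2\sqrt N$.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
\item We use the canonical filtration of $\Lambda$ (see \cite[Sec.\ 2]{RS}). This is a chain of primitive sublattices $\{0\} = M_0 \subset M_1 \subset \dots \subset M_k = \Lambda$ such that $M_i/M_{i-1} = \alpha_i \cdot L_i$, where $L_i$ is stable and $0 < \alpha_1 < \dots < \alpha_k$. Let $n_i$ be the rank of $L_i$, and let $V_i$ be its open Voronoi cell. Then $\vol(V_i) = 1$, and by Theorem \ref{thm:RS} the vectors in $V_i$ have norm $O(\sqrt{n_i})$. The spans of the $L_i$ form an orthogonal decomposition of $\spn \Lambda$, and we put
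\[
C(\Lambda) = \prod_{i=1}^k \big(\min(1,\alpha_i)\cdot V_i\big).
\]
Its volume is $\prod_{\alpha_i<1}\alpha_i^{n_i}$, which is the determinant of one of the $M_i$ and hence at least $\eta(\Lambda)$. A non-zero $v \in \Lambda$ belongs to some $M_i \setminus M_{i-1}$. Its $i$-th component is then a non-zero point of $\alpha_i \cdot L_i$, so $v \notin C(\Lambda)$.

\item Let $S$ be a densest sublattice. By averaging, some unit cube in $\spn S$ contains at least $1/\det S$ points of $S$, and their differences have norm at most $\sqrt N$. For the upper bound, the sets $v + \frac12 \cdot C(\Lambda)$ with $v \in \Lambda$ and $\norm{v} \leq 2\sqrt N$ are disjoint, have volume at least $2^{-N}\eta(\Lambda)$, and lie in a ball of radius $O(\sqrt N)$. \qedhere
\end{enumerate}
\end{proof}

The \emph{leading index} of a non-zero vector $y \in \ZZ^m$ is the least $j$ with $y_j \neq 0$; the zero vector has none. The next proposition assigns to each index a cost of preventing it from being leading, in such a way that the costs multiply.

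\begin{proposition}\label{prop:flag}
Let $\Lambda$ be a lattice of rank at most $N$, where $N \geq 1$, let $\mathcal{B} = \{v \in \Lambda : \norm{v} \leq \sqrt N\}$, and let $y = (y_1,\dots,y_m) \colon \Lambda \to \ZZ^m$ be a homomorphism. Then there exist real numbers $r_1,\dots,r_m \geq 1$ such that:
\begin{enumerate}
\item\label{it:flag:A} $r_1 r_2 \cdots r_m \leq 2^{O(N)}\abs{y(\mathcal{B})}$;
\item\label{it:flag:B} for each $J \subset \{1,\dots,m\}$ and each integer $s \geq 1$, the set $\mathcal{B}$ can be partitioned into at most $(2s)^{O(N)}\prod_{j \in J} r_j$ sets $\Omega$ such that no vector in $y(s\Omega - s\Omega)$ has its leading index in $J$.
\end{enumerate}
\end{proposition}
\begin{proof}
Define a chain of lattices
\[
\Lambda = T_0 \supset S_0 \supset T_1 \supset S_1 \supset \dots \supset T_m \supset S_m
\]
by letting $S_j$ be a densest sublattice of $T_j$ and putting $T_j = S_{j-1} \cap \ker y_j$. Each lattice in the chain is primitive in the preceding ones. Put $r_j = \det S_j/\det S_{j-1}$. Since the $S_j$ are densest, we have $r_j \geq 1$ and
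\[
\eta(T_j/S_j) = 1, \qquad \eta(S_{j-1}/S_j) = 1/r_j, \qquad \eta(\Lambda) = \det S_0, \qquad \eta(S_m) = \det S_m.
\]

Fix $J$. For $0 \leq j \leq m$, let $L_j = S_{j-1}/S_j$ if $j \in J$, and $L_j = T_j/S_j$ otherwise. The spans of $L_0,\dots,L_m$ are mutually orthogonal. Let $C_J \subset \spn\Lambda$ be the product of the sets $C(L_j)$ from Lemma \ref{lem:cell} and of an open centred unit cube in the orthogonal complement of all these spans. Then $C_J$ is symmetric and convex, it lies in a ball of radius $O(\sqrt N)$, and $\vol(C_J) \geq \prod_{j \in J} r_j^{-1}$.

Let $v \in \Lambda \cap C_J$. Since $C(L_j) \cap L_j = \{0\}$, we have the implications
\[
v \in T_j \Rightarrow v \in S_j \quad (0 \leq j \leq m), \qquad v \in S_{j-1} \Rightarrow v \in S_j \quad (j \in J).
\]
By induction on $j$, the first of them gives
\begin{equation}\label{eq:descent}
y_1(v) = \dots = y_j(v) = 0 \quad\Rightarrow\quad v \in S_j \qquad (0 \leq j \leq m).
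\end{equation}
If $j \in J$ and $y_1(v) = \dots = y_{j-1}(v) = 0$, then the second gives $v \in S_j$, so $y_j(v) = 0$. Thus $y(v)$ does not have its leading index in $J$.

Choose a maximal set $F \subset \mathcal{B}$ such that the sets $f + \frac{1}{4s}\cdot C_J$ ($f \in F$) are disjoint. Comparing volumes, we find that $\abs{F} \leq (2s)^{O(N)}\prod_{j \in J}r_j$. By maximality, the sets $f + \frac{1}{2s}\cdot C_J$ cover $\mathcal{B}$. This yields a partition of $\mathcal{B}$ into at most $\abs{F}$ sets $\Omega$ with $s\Omega-s\Omega \subset C_J$, which proves \ref{it:flag:B}.

For \ref{it:flag:A}, consider this partition with $J = \emptyset$ and $s = 1$. It has $2^{O(N)}$ parts. By \eqref{eq:descent}, two points in the same part and with the same value of $y$ differ by an element of $S_m$, of norm at most $2\sqrt N$. Applying Lemma \ref{lem:cell}\ref{it:cell:B} to $\Lambda$ and to $S_m$, we obtain
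\[
\frac{1}{\det S_0} \leq \abs{\mathcal{B}} \leq \frac{2^{O(N)}\abs{y(\mathcal{B})}}{\det S_m}.
\]
Since $r_1\cdots r_m = \det S_m/\det S_0$, this is the required bound.
\end{proof}

\section{Proof of the main theorem}\label{sec:Main}

A \emph{block decomposition} of the first $n$ binary digits is a sequence of integers
\[
n = t_0 > t_1 > \dots > t_m = 0.
\]
The $j$-th block consists of the positions in $[t_j,t_{j-1})$ and has length $\ell_j = t_{j-1}-t_j$, so the first block is the most significant one. For an integer $0 \leq a < 2^n$ we write
\begin{equation}\label{eq:digits}
a = \sum_{j=1}^m \delta_j(a) 2^{t_j}, \qquad\text{where } \delta_j(a) = [a]_{t_j} - 2^{\ell_j}[a]_{t_{j-1}} \in [0,2^{\ell_j}),
\end{equation}
and put $\delta(a) = (\delta_1(a),\dots,\delta_m(a))$. For a random variable $X$, the \emph{entropy of a block} $[t,u)$ is
\[
\HH([X]_t)-\HH([X]_u) = \HH([X]_t|[X]_u).
\]
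It lies between $0$ and $u-t$, and it is additive under splitting of blocks.

We first show that when $\dd[X;X]$ is small, the digits can be grouped into few blocks, each of which has nearly full or nearly zero entropy.

\begin{proposition}\label{prop:profile}
Let $n \geq 1$, let $X$ be a random variable with values in $\{0,\dots,2^n-1\}$, and suppose that $\dd[X;X] \leq k$, where $k \geq 1$. Then there exist a block decomposition with $m = O(k)$ and a set $W \subset \{1,\dots,m\}$ such that the entropies $h_j$ of the blocks satisfy
\begin{equation}\label{eq:profile}
\sum_{j \in W}(\ell_j-h_j) + \sum_{j \notin W} h_j = O(k).
\end{equation}
\end{proposition}
\begin{proof}
Put $\Delta(t) = \dd\big[[X]_t;[X]_t\big]$. For $t \leq u$, Lemma \ref{lem:fibring} applied to $[X]_t$ gives
\begin{equation}\label{eq:budget}
\dd\big[[X]_t|[X]_u;\,[X]_t|[X]_u\big] \leq \Delta(t)-\Delta(u)+1.
\end{equation}
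Taking $t = 0$, we see that $0 \leq \Delta(u) \leq k+1$ for all $u$. Call the interval $[t,u)$ \emph{good} if the left-hand side of \eqref{eq:budget} is at most $2$.

\textbf{Claim 1.} \textit{The interval $[0,n)$ can be partitioned into $O(k)$ intervals, each of which is good or has length $1$.}
\begin{proof}
Start with $u = n$. If $\Delta(t) \leq \Delta(u)+1$ for all $0 \leq t < u$, then $[0,u)$ is good by \eqref{eq:budget}, or empty, and we stop. Otherwise, let $u'$ be the largest $t < u$ with $\Delta(t) > \Delta(u)+1$. Then $[u'+1,u)$ is good or empty. We split off this interval and $[u',u'+1)$, and continue with $u'$ in place of $u$. Each such step increases $\Delta(u)$ by more than $1$, so there are at most $k+1$ of them.
\end{proof}

\textbf{Claim 2.} \textit{A good interval can be partitioned into $O(1)$ blocks, each of which has entropy within $O(1)$ of either zero or its length.}
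\begin{proof}
Let $[t,u)$ be good. Let $Z_y$ denote $[X]_t$ conditioned on $[X]_u = y$, and let $\EE_y$ denote the average with respect to the distribution of $[X]_u$. There exists $y_0$ such that $Z = Z_{y_0}$ satisfies $\EE_y\, \dd[Z_y;Z] \leq 2$. The triangle inequality in \eqref{eq:ruzsa} then gives $\dd[Z;Z] \leq 4$.

By Theorem \ref{thm:GMT}, there is a set $S$ with $\dd[Z;U_S] = O(1)$ and $\abs{S-S} = O(\abs{S})$. By Theorem \ref{thm:FR}, this set lies in a proper GAP $P$ of rank $O(1)$ with $\abs{P} = O(\abs{S})$. Since $\abs{P-P} = O(\abs{S})$, we have $\dd[U_S;U_P] = O(1)$, and therefore
\[
\EE_y\, \dd[Z_y;U_P] = O(1).
\]
Note that $P$ does not depend on $y$. For each $0 \leq i \leq u-t$, it follows from \eqref{eq:ruzsa} and Lemma \ref{lem:fibring} that
\[
\abs{\HH([Z_y]_i)-\HH([U_P]_i)} \leq 2\dd\big[[Z_y]_i;[U_P]_i\big] \leq 2\dd[Z_y;U_P]+2.
\]
Averaging over $y$, we obtain
\[
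\HH([X]_{t+i}) - \HH([X]_u) = \HH([U_P]_i)+O(1) \qquad (0 \leq i \leq u-t).
\]
By Lemma \ref{lem:gap}, the set $\{t,\dots,u\}$ now splits into $O(1)$ intervals $\{p,\dots,q\}$, for each of which $\HH([X]_p)-\HH([X]_q) = \varepsilon(q-p)+O(1)$ with $\varepsilon \in \{0,1\}$. The non-empty blocks $[p,q)$ have the required property. They cover all but $O(1)$ positions of $[t,u)$, and we make each remaining position a block of length $1$.
\end{proof}

Together, the two claims produce $O(k)$ blocks. With the appropriate choice of $W$, each of them contributes $O(1)$ to \eqref{eq:profile}.
\end{proof}

Next, we pass from entropy to sets.

\begin{proposition}\label{prop:digits}
Let $K \geq 2$, let $n \geq 1$, and let $A \subset \{0,\dots,2^n-1\}$ be a non-empty set with $\abs{A+A} \leq K\abs{A}$. Then there exist a block decomposition with $m = O(\log K)$, a set $W \subset \{1,\dots,m\}$ and a set $A_0 \subset A$ such that:
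\begin{enumerate}
\item\label{it:dig:A} $\sum_{j \in W}\ell_j \leq \log\abs{A}$;
\item\label{it:dig:B} $\abs{A_0} \geq K^{-O(1)}\abs{A}$;
\item\label{it:dig:C} for all distinct $a,b \in A_0$, the leading index of $\delta(a)-\delta(b)$ belongs to $W$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $X = U_A$. By Theorem \ref{thm:PR}, we have $\dd[X;X] \leq 2\log K$, so we can apply Proposition \ref{prop:profile} with $k = 2\log K$. Since $\sum_j h_j = \log\abs{A}$, it follows from \eqref{eq:profile} that $\sum_{j \in W}\ell_j \leq \log\abs{A}+O(\log K)$. To ensure \ref{it:dig:A}, we reclassify the lowest $O(\log K)$ positions in the blocks from $W$ as lying outside $W$. This requires splitting at most one block, and afterwards we still have $\sum_{j \notin W}h_j = O(\log K)$.

For each $j \notin W$ and each value $y$ of $[X]_{t_{j-1}}$, choose $\sigma_j(y)$ at random according to the distribution of $[X]_{t_j}$ conditioned on $[X]_{t_{j-1}} = y$. Make all these choices independently, and put
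\[
A_0 = \{a \in A : [a]_{t_j} = \sigma_j([a]_{t_{j-1}}) \text{ for all } j \notin W\}.
\]
If two elements of $A_0$ agree in the first $j-1$ blocks and $j \notin W$, then they agree in the $j$-th block. This gives \ref{it:dig:C}. A given $a \in A$ belongs to $A_0$ with probability
\[
p(a) = \prod_{j \notin W} \PP\big([X]_{t_j} = [a]_{t_j} \,\big|\, [X]_{t_{j-1}} = [a]_{t_{j-1}}\big).
\]
By Jensen's inequality,
\[
\EE \abs{A_0}/\abs{A} = \EE\, p(X) \geq 2^{\EE \log p(X)} = 2^{-\sum_{j \notin W}h_j} \geq K^{-O(1)},
\]
so \ref{it:dig:B} holds for some choice of the $\sigma_j$.
\end{proof}

Given such a decomposition, we let $\varphi$ be the map which deletes the blocks outside $W$:
\begin{equation}\label{eq:phi}
\varphi(a) = \sum_{j \in W}\delta_j(a)2^{w_j}, \qquad\text{where } w_j = \sum_{i \in W,\ i>j}\ell_i.
\end{equation}
By \ref{it:dig:A}, it takes values in $\{0,\dots,\abs{A}-1\}$. By \ref{it:dig:C}, it is strictly increasing on $A_0$.

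\begin{proof}[Proof of Theorem \ref{thm:main}]
The requirement that a map $A \to \RR$ preserve the order of $s$-fold sums is a finite system of homogeneous linear equations and strict inequalities with integer coefficients. The identity map is a real solution, so there is a rational solution, and hence an integer one. As $s \geq 2$, such a map does not change $\abs{A}$ or $\abs{A+A}$. After a translation, we may thus assume that $A \subset \{0,\dots,2^n-1\}$ for some $n \geq 1$.

Apply Proposition \ref{prop:digits}, define $\varphi$ by \eqref{eq:phi}, and consider the graphs
\[
\Gamma = \{(a,\varphi(a)) : a \in A\}, \qquad \Gamma_0 = \{(a,\varphi(a)) : a \in A_0\}
\]
in $\ZZ^2$. In the following two claims, $k,l \geq 0$ are integers with $k+l \geq 1$.

\textbf{Claim 3.} \textit{We have $\abs{k\Gamma-l\Gamma} \leq K^{O(k+l)}\abs{A}$.}
\begin{proof}
Let $z = a_1+\dots+a_k-b_1-\dots-b_l$, where $a_i,b_i \in A$. For each $1 \leq j \leq m$, the integer
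\[
z_j = \sum_{i=1}^k [a_i]_{t_j} - \sum_{i=1}^l [b_i]_{t_j}
\]
lies between $z/2^{t_j}-k$ and $z/2^{t_j}+l$. So for a given $z$ it has at most $k+l+1$ possible values. By \eqref{eq:digits} and \eqref{eq:phi}, the value $\varphi(a)$ is a fixed linear combination of $[a]_{t_1},\dots,[a]_{t_m}$. Hence $z_1,\dots,z_m$ determine $\sum_i\varphi(a_i)-\sum_i\varphi(b_i)$, and
\[
\abs{k\Gamma-l\Gamma} \leq (k+l+1)^m\abs{kA-lA}.
\]
The claim follows from Theorem \ref{thm:PR} and the bound $m = O(\log K)$.
\end{proof}

We order $\ZZ^2$ partially by declaring $(x,y) \prec (x',y')$ if $x<x'$ and $y<y'$. The chains in this order are exactly the graphs of strictly increasing functions. In particular, $\Gamma_0$ is a chain.

\textbf{Claim 4.} \textit{Each antichain in $k\Gamma-l\Gamma$ has at most $K^{O(k+l)}$ elements.}
\begin{proof}
Let $F$ be such an antichain. Suppose that $f+g = f'+g'$ with $f,f' \in F$ and $g,g' \in \Gamma_0$. If $g \neq g'$ then $g$ and $g'$ are comparable, and hence so are $f$ and $f'$, which is impossible. So the sets $f+\Gamma_0$ ($f \in F$) are disjoint, and
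\[
\abs{F}\abs{A_0} \leq \abs{(k+1)\Gamma-l\Gamma}.
\]
It remains to use Claim 3 and Proposition \ref{prop:digits}\ref{it:dig:B}.
\end{proof}

Fix an integer $L = K^{O(s)}$ which bounds the sizes of antichains in $\Gamma$, in $s\Gamma$ and in $s\Gamma-s\Gamma$. By Dilworth's theorem \cite{Dilworth}, each of $\Gamma$ and $s\Gamma$ can be partitioned into at most $L$ chains. In particular, $A$ can be partitioned into at most $L$ sets on which $\varphi$ is strictly increasing. To make $\varphi$ a Freiman isomorphism, we use a random character, as in Ruzsa's modelling lemma.

\textbf{Claim 5.} \textit{The set $A$ can be partitioned into at most $8sL$ sets on each of which $\varphi$ is a Freiman $s$-isomorphism.}
\begin{proof}
Let $V$ be the set of points of $s\Gamma-s\Gamma$ with exactly one coordinate equal to zero. Each coordinate axis is an antichain, so $\abs{V} \leq 2L$. If $\theta$ is uniformly distributed in $(\RR/\ZZ)^2$, then $\langle\theta,v\rangle$ is uniformly distributed in $\RR/\ZZ$ for each $v \in V$. By the union bound, we can fix $\theta$ with
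\[
\norm{\langle\theta,v\rangle}_{\RR/\ZZ} \geq \frac{1}{8L} \qquad\text{for all } v \in V.
\]
Divide $\RR/\ZZ$ into $8sL$ equal half-open arcs, and partition $A$ according to the arc which contains $\langle\theta,(a,\varphi(a))\rangle$. If $a_1,\dots,a_s,b_1,\dots,b_s$ lie in one part, then the two numbers in \eqref{eq:two} form a vector $v \in s\Gamma-s\Gamma$ with $\norm{\langle\theta,v\rangle}_{\RR/\ZZ} < 1/(8L)$. Thus $v \notin V$, as needed.
\end{proof}

The common refinement of the two partitions of $A$ has at most $8sL^2 = K^{O(s)}$ parts, and each part $B$ satisfies Theorem \ref{thm:main}\ref{it:main:A}. The graph of the induced map on $sB$ is a subset of $s\Gamma$, so it is a union of at most $L$ chains. This proves Theorem \ref{thm:main}\ref{it:main:B}.
\end{proof}

\section{Order of sums and quantitative consequences}\label{sec:Sums}

\subsection{Convex progressions}
A \emph{convex progression of rank $d$} in $\ZZ$ is a set $\psi(Q \cap \ZZ^d)$, where $Q \subset \RR^d$ is a symmetric convex body and $\psi \colon \ZZ^d \to \ZZ$ is a homomorphism. Passing from a convex progression to a GAP can cost more than $2^{O(d)}$, as was shown by Lovett and Regev \cite{LR}. The following theorem avoids both this loss and the factor $d!$ in Siegel's lemma.

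\begin{theorem}\label{thm:convex}
Let $P \subset \ZZ$ be a convex progression of rank $d \geq 1$, and let $s \geq 2$. Then $P$ can be partitioned into at most $s^{O(d)}$ parts, each of which admits a map to $\{0,\dots,\abs{P}-1\}$ that preserves the order of $s$-fold sums.
\end{theorem}

With $s$ fixed, let $\kappa(A,R)$ denote the least number of parts in a partition of $A$ such that each part admits a map to $\{0,\dots,R-1\}$ preserving the order of $s$-fold sums. As a function of $A$, this quantity is monotone, subadditive and invariant under translation. Cutting the range of the maps into intervals, we also see that $\kappa(A,R') \leq \lceil R/R'\rceil\kappa(A,R)$. Consequently, if $A$ is covered by $M$ translates of $P$, then
\begin{equation}\label{eq:kappa}
\kappa(A,\abs{A}) \leq M \big\lceil \abs{P}/\abs{A} \big\rceil\, \kappa(P,\abs{P}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
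Let $P = \psi(Q \cap \ZZ^d)$. A symmetric convex body $Q'$ is covered by $5^d$ translates of $\frac12\cdot Q'$, and the integer points in each such translate lie in an integer translate of $Q' \cap \ZZ^d$. So if a set $Q'' \subset \RR^d$ is covered by $2^{O(d)}$ translates of $Q'$, then
\begin{equation}\label{eq:cover}
\psi(Q'' \cap \ZZ^d) \text{ is covered by } 2^{O(d)} \text{ translates of } \psi(Q' \cap \ZZ^d).
\end{equation}
By Milman's theorem \cite{Milman}, there is a centred ellipsoid $E$ such that each of $Q$ and $E$ is covered by $2^{O(d)}$ translates of the other. In view of \eqref{eq:kappa} and \eqref{eq:cover}, we may replace $Q$ with $E$ (this reduction is due to Manners \cite{Manners}). We thus assume that $Q = \{x : q(x) \leq d\}$ for a positive definite quadratic form $q$.

By \eqref{eq:cover}, we have $\abs{P+P} \leq 2^{O(d)}\abs{P}$. Choose integers $c$ and $n \geq 1$ such that $A = P+c$ is contained in $\{0,\dots,2^n-1\}$, and note that $c \in A$. Proposition \ref{prop:digits} provides a block decomposition with $m = O(d)$, a set $W$, and a set $A_0 \subset A$ with $\abs{A_0} \geq 2^{-O(d)}\abs{P}$. Let $\varphi$ be given by \eqref{eq:phi}.

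We lift $A$ to a lattice which records both its position in the progression and its digits. Put $N = d+m$ and
\[
\Lambda = \Big\{(x,y) \in \ZZ^d \times \ZZ^m : \psi(x) = \sum_{j=1}^m y_j2^{t_j}\Big\}, \qquad \norm{(x,y)}^2 = q(x)+\sum_{j=1}^m \big(y_j/2^{\ell_j}\big)^2.
\]
Let $\mathcal{B}$ and $r_1,\dots,r_m$ be as in Proposition \ref{prop:flag}, applied to $\Lambda$ and the projection $y$ onto the second factor. For each $a \in A$, choose $x(a) \in Q \cap \ZZ^d$ with $\psi(x(a)) = a-c$. Then
\[
\tilde a = \big(x(a),\,\delta(a)-\delta(c)\big) \in \mathcal{B}.
\]

\textbf{Claim 6.} \textit{We have $\abs{y(\mathcal{B})} \leq 2^{O(d)}\abs{P}$.}
\begin{proof}
Let $(x,y) \in \mathcal{B}$. Since $q(x) \leq N = O(d)$, it follows from \eqref{eq:cover} that $z = \psi(x)$ has at most $2^{O(d)}\abs{P}$ possible values. Fix $z$, and for $0 \leq j \leq m$ put
\[
e_j = 2^{-t_j}\sum_{i>j}y_i2^{t_i} \in 2^{-t_j}z+\ZZ.
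\]
We have $e_0 = 2^{-n}z$ and $y_j = 2^{\ell_j}e_{j-1}-e_j$. So $y$ is determined by $z$ and the integers $\lfloor e_1\rfloor,\dots,\lfloor e_m\rfloor$. By the Cauchy--Schwarz inequality,
\[
\sum_{j=1}^m\abs{e_j} \leq \sum_{i=1}^m \frac{\abs{y_i}}{2^{\ell_i}}\sum_{j<i}2^{t_{i-1}-t_j} \leq 2\sum_{i=1}^m\frac{\abs{y_i}}{2^{\ell_i}} \leq 2N.
\]
Thus $(\lfloor e_j\rfloor)_{j=1}^m$ is an integer vector with $\ell^1$ norm at most $3N$. There are $2^{O(N)}$ such vectors.
\end{proof}

\textbf{Claim 7.} \textit{We have $\prod_{j \notin W}r_j \leq 2^{O(d)}$.}
\begin{proof}
Apply Proposition \ref{prop:flag}\ref{it:flag:B} with $J = W$ and with $1$ in place of $s$. For distinct $a,b \in A_0$, the vector $y(\tilde a-\tilde b) = \delta(a)-\delta(b)$ has its leading index in $W$, so $\tilde a$ and $\tilde b$ lie in different parts. Hence
\[
\prod_{j \in W}r_j \geq 2^{-O(d)}\abs{A_0} \geq 2^{-O(d)}\abs{P}.
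\]
On the other hand, $r_1\cdots r_m \leq 2^{O(d)}\abs{P}$ by Proposition \ref{prop:flag}\ref{it:flag:A} and Claim 6.
\end{proof}

Now apply Proposition \ref{prop:flag}\ref{it:flag:B} with $J = \{1,\dots,m\}\setminus W$, and partition $A$ according to the part which contains $\tilde a$. Refine this partition according to the values of $\lfloor s\delta_j(a)/2^{\ell_j}\rfloor$ for $1 \leq j \leq m$. By Claim 7, the total number of parts is at most $s^{O(d)}s^m = s^{O(d)}$.

Let $a_1,\dots,a_s,b_1,\dots,b_s$ lie in one part, and put $u = \sum_i\delta(a_i)-\sum_i\delta(b_i) \in \ZZ^m$. The two numbers in \eqref{eq:two} are
\begin{equation}\label{eq:signs}
\sum_{j=1}^m u_j2^{t_j} \qquad\text{and}\qquad \sum_{j \in W}u_j2^{w_j}.
\end{equation}
If $u = 0$, both vanish. Otherwise, the leading index $j$ of $u = y\big(\sum_i\tilde a_i-\sum_i\tilde b_i\big)$ belongs to $W$. The refinement ensures that $\abs{u_i} \leq 2^{\ell_i}-1$ for all $i$. So the terms after the $j$-th one contribute at most $2^{t_j}-1$ in absolute value to the first sum in \eqref{eq:signs}, and at most $2^{w_j}-1$ to the second. Both sums therefore have the sign of $u_j$.
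\end{proof}

\subsection{General sets}
For $K \geq 2$, let $f(K)$ be the least positive integer $f$ such that each finite non-empty set $A \subset \ZZ$ with $\abs{A+A} \leq K\abs{A}$ is covered by at most $2^f$ translates of a convex progression of rank at most $f$ and cardinality at most $2^f\abs{A}$. The \emph{polynomial Freiman--Ruzsa conjecture in $\ZZ$} is the statement that $f(K) = O(\log K)$. Since $\ZZ$ has no non-trivial finite subgroups, the main theorem of \cite{Raghavan} gives the following bound.

\begin{theorem}[Raghavan]\label{thm:Raghavan}
For each $K \geq 2$ we have $f(K) = O(\log K \cdot \log\log 2K)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:sums}]
As in the proof of Theorem \ref{thm:main}, we may assume that $A \subset \ZZ$. Theorem \ref{thm:convex} and \eqref{eq:kappa} give $\kappa(A,\abs{A}) \leq s^{O(f(K))}$. The two assertions follow by inserting Theorem \ref{thm:Raghavan} and the conjectured bound, respectively.
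\end{proof}

The number of parts in Theorems \ref{thm:main} and \ref{thm:sums} has to grow at least like a power of $K$, however large $\abs{A}$ is.

\begin{remark}\label{rem:lower}
Let $S \subset \ZZ$ be a set of $k$ elements whose pairwise sums are distinct, and let $A = \{0,\dots,n-1\}+(2n)\cdot S$. Then $\abs{A} = nk$ and $\abs{A+A} \leq (k+1)\abs{A}$. Suppose that $B \subset A$ is Freiman $2$-isomorphic to a subset of $\{0,\dots,\abs{A}-1\}$, so that $\abs{B+B} \leq 2nk$. Let $B_1,\dots,B_p$ be the non-empty intersections of $B$ with the $k$ intervals which make up $A$. The sets $B_i+B_j$ ($i \leq j$) are disjoint, and $p \geq \abs{B}/n$. Hence $\abs{B+B} \geq p\abs{B}/2 \geq \abs{B}^2/(2n)$. It follows that $\abs{B} \leq 2\abs{A}/\sqrt k$, so at least $\sqrt k/2$ parts are needed.
\end{remark}

\subsection{Indexed energy}
The \emph{indexed energy} of a set $\{a_1<a_2<\dots<a_n\}$ is the number of quadruples $(i,j,k,l)$ with $a_i+a_j = a_k+a_l$ and $i+j = k+l$. The main application of the condensing lemma in \cite{ABC} is that a set $A$ of bounded doubling has a subset with indexed energy of order $\abs{A}^3$. Combining the greedy selection used there with Theorem \ref{thm:main}, we obtain polynomial bounds.

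\begin{corollary}\label{cor:indexed}
Let $K \geq 2$, and let $A \subset \RR$ be a finite non-empty set with $\abs{A+A} \leq K\abs{A}$. Then some subset of $A$ has indexed energy at least $K^{-O(1)}\abs{A}^3$.
\end{corollary}
\begin{proof}
Put $N = \abs{A}$. Strictly increasing Freiman $2$-isomorphisms preserve indexed energy. So by Theorem \ref{thm:main}, it is enough to find the subset inside a given set $B \subset \{0,\dots,N-1\}$ with $\abs{B} \geq K^{-O(1)}N$. If $\abs{B}<4$, a single point suffices. Otherwise, put $q = \lceil 2N/\abs{B}\rceil$ and $I_k = [(k-1)q,kq)$.

For $k = 1,2,\dots,\lceil N/q\rceil$ in turn, select elements of $B \cap I_k$ until either none are left or a total of $k$ elements have been selected. Let $b_1<b_2<\cdots$ be the selected elements, and let $F$ be the set of $k$ for which the total after step $k$ equals $k$. For $k \in F$ we have $b_k \in I_k$, while for $k \notin F$ all of $B \cap I_k$ is selected. Hence $\abs{B} \leq \lceil N/q\rceil+q\abs{F}$, which gives $\abs{F} \geq \abs{B}/(4q)$.

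By the pigeonhole principle, $b_k-kq$ is constant on a set $J \subset F$ with $\abs{J} \geq \abs{B}/(4q^2) \geq K^{-O(1)}N$. Each solution to $i+j = k+l$ in $J$ contributes to the indexed energy of the selected set. By the Cauchy--Schwarz inequality, there are at least $\abs{J}^4/(2N)$ such solutions.
\end{proof}

\end{document}
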